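# Exact quantum links between the quartic Hénon–Heiles Hamiltonians, and their reduction to fourth order linear ODEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single kernel, the product of an exponential and an Airy function, makes the links between the quartic Hénon–Heiles Hamiltonians exact in quantum mechanics. The cases 1:6:1 and 1:6:8 are unitarily equivalent, and the case 1:12:16 is unitarily equivalent to itself with its two inverse square indices exchanged and rescaled. For 1:6:1 and 1:12:16, with both inverse square terms present, the eigenvalue problem is proved equivalent to a boundary problem for one fourth order linear ODE.

## 1. Introduction

The quartic Hénon–Heiles Hamiltonian (HH4) reads

$$
\tfrac12\left(P_1^2+P_2^2+\Omega_1Q_1^2+\Omega_2Q_2^2\right)+CQ_1^4+BQ_1^2Q_2^2+AQ_2^4+\frac12\left(\frac{\alpha}{Q_1^2}+\frac{\beta}{Q_2^2}\right)+\mu Q_1 .
$$

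With suitable restrictions on the other constants, it is Liouville integrable when $A:B:C$ equals 1:2:1, 1:6:1, 1:6:8 or 1:12:16 [8, 12]. The first case separates by a point transformation. In the other three, the second invariant is generically quartic in the momenta.

Verhoeven, Musette and Conte [18] connected each of these three cases to a fourth order ODE integrated by Cosgrove [6], and concluded that the general solution is hyperelliptic of genus two. The closed form was then obtained in [5]. Their chain of reductions contains two canonical transformations, found by Baker, Enol'skii and Fordy [2, 3]. One relates 1:6:1 to 1:6:8. The other relates 1:12:16 to a Hamiltonian with a magnetic term, named 5:9:4 in [5].

These results belong to classical mechanics. The transformations mix positions and momenta and have poles. For a confining potential with repulsive inverse square terms they are not even real. They therefore do not settle whether, for generic values of the parameters,

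- the linked Schrödinger operators have exactly the same eigenvalues,
- the quantum eigenvalue problem can also be reduced to an ODE.

This paper answers both questions in the affirmative. Section 2 reviews earlier work and defines the operators. Section 3 proves the spectral equivalences (Theorem 1). Section 4 gives a necessary and sufficient spectral condition in terms of a fourth order linear ODE (Theorem 2).

## 2. Already known results, and the quantum Hamiltonians

On the classical side, the parameters of the linked systems are matched in [3, 5]. A symmetry of 1:12:16 between its two inverse square terms is implicit in that matching. Later work, such as [9, 15], concerns classical separating variables. The quantization of the second invariant of polynomial potentials was studied by Hietarinta [11].

On the quantum side, the closest results concern one degree of freedom. Buslaev and Grecchi [4] proved exact equivalences between anharmonic oscillators and double wells. Airy kernels for the quartic oscillator appear in Truong [17] and in the product formula of Hallnäs and Langmann [10]. Ganor [7] uses them to build Fredholm operators commuting with the Hamiltonian of this and further quartic problems.

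Two general ideas are also borrowed. The first is to quantize a canonical transformation by an integral kernel [14, 13]. The second is to deduce isospectrality from a Hilbert–Schmidt kernel [16]. To our knowledge, the kernel below and Theorems 1 and 2 are new.

Assume the quartic potential is positive. A rescaling fixes its overall coefficient and sets $\hbar=1$. For real $t$ and $U_\nu(Q)=(\nu^2-\frac14)/(2Q^2)$, define

$$
\begin{aligned}
H_{1:6:1}(\nu_1,\nu_2)&=-\tfrac12\Delta+\tfrac t2(Q_1^2+Q_2^2)+\tfrac18(Q_1^4+6Q_1^2Q_2^2+Q_2^4)+U_{\nu_1}(Q_1)+U_{\nu_2}(Q_2),\\
H_{1:12:16}(\nu_1,\nu_2)&=-\tfrac12\Delta+\tfrac t2(4Q_1^2+Q_2^2)+\tfrac18(16Q_1^4+12Q_1^2Q_2^2+Q_2^4)+U_{\nu_1}(Q_1)+U_{\nu_2}(Q_2)
\end{aligned}
$$

on the quadrant $Q_1,Q_2>0$, and

$$
\begin{aligned}
H_{1:6:8}(\nu,\mu)&=-\tfrac12\Delta+\tfrac t2(4Q_1^2+Q_2^2)+\tfrac14(8Q_1^4+6Q_1^2Q_2^2+Q_2^4)+\mu Q_1+U_\nu(Q_2),\\
H_{5:9:4}(\nu,\mu)&=-\tfrac12(\partial_{Q_1}-Q_2^2)^2-\tfrac12(\partial_{Q_2}+Q_1Q_2)^2+2t(Q_1^2+Q_2^2)\\
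&\quad+\tfrac12(4Q_1^4+9Q_1^2Q_2^2+5Q_2^4)+\mu Q_1+U_\nu(Q_2)
\end{aligned}
$$

on the half plane $Q_2>0$. Each term $U_\nu(Q)$ comes with the boundary behaviour $Q^{\nu+1/2}$. The last operator has an imaginary magnetic field and is not symmetric.

The two pairs can be treated together with an index $\epsilon\in\{1,2\}$, as in Table 1.

| $\epsilon$ | $H$ (quadrant) | $\tilde H_\mu$ (half plane) | $\nu$ | $\mu$ | dual indices $(\nu_1',\nu_2')$ |
|---|---|---|---|---|---|
| 1 | 1:6:1 | 1:6:8 | $\nu_1+\nu_2$ | $\nu_1-\nu_2$ | $(\nu_2,\nu_1)$ |
| 2 | 1:12:16 | 5:9:4 | $\nu_1+\nu_2/2$ | $\nu_1-\nu_2/2$ | $(\nu_2/2,\,2\nu_1)$ |

*Table 1. The linked operators and their parameters. The dual indices have the same $\nu$ and the opposite $\mu$.*

Throughout, we assume

$$
\epsilon\nu_1>-1,\qquad \nu_2>-1,\qquad \nu>-1. \tag{1}
$$

This condition is invariant under duality. It holds whenever $\nu_1,\nu_2\ge0$, which covers all $\alpha,\beta\ge-\frac14$, that is, all values for which $H$ is bounded below.

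Remove the factors $Q^{\nu+1/2}$ from the wave functions. On the quadrant use $y_1=\epsilon Q_1^2/2$, $y_2=Q_2^2/2$, and on the half plane use $w=Q_1$, $z=\epsilon Q_2^2/2$. Put

$$
\begin{gathered}
a_j=\nu_j+1,\qquad b=\nu+1,\qquad \partial_j=\partial_{y_j},\qquad D_j=y_j\partial_j^2+a_j\partial_j,\qquad D_z=z\partial_z^2+b\,\partial_z,\\
Y=y_1+y_2,\qquad S=Y+t,\qquad \ell=y_2-(2-\epsilon)y_1 .
\end{gathered}
$$

Then $a_1,a_2,b>0$ and $\epsilon b+1=\epsilon a_1+a_2$. The operators become

$$
\begin{aligned}
H&=-\epsilon D_1-D_2+V, & V&=S(\epsilon y_1+y_2)-\tfrac12\ell^2,\\
\tilde H_\mu&=-\epsilon D_z-\tfrac12\partial_w^2+W+\mu w+(\epsilon-1)\mathcal B,\qquad & W&=(z+w^2+t)(\epsilon z+2w^2),
\end{aligned}\tag{2}
$$

with $\mathcal B=z\partial_w-2wz\partial_z-bw$. They act in $L^2(dm)$ and $L^2(d\tilde m)$, where

$$
dm=y_1^{a_1-1}y_2^{a_2-1}\,dy_1dy_2,\qquad d\tilde m=z^{b-1}\,dz\,dw .
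$$

Let $\mathcal S$ and $\tilde{\mathcal S}$ be the restrictions of Schwartz functions to the closed quadrant and the closed half plane. On these spaces, integration by parts leaves no boundary terms. Thus $H$ is symmetric and $\mathcal B$ is antisymmetric. If $\Pi$ is the reflection $w\to-w$, the transpose of $\tilde H_\mu$ is

$$
\tilde H_\mu^{\,\mathrm t}=\Pi\tilde H_{-\mu}\Pi. \tag{3}
$$

We realize $H$, and $\tilde H_\mu$ for $\epsilon=1$, as Friedrichs extensions from $\mathcal S$ and $\tilde{\mathcal S}$. Up to an additive constant they dominate $-D_1-D_2+Y$ and $-D_z-\frac12\partial_w^2+z+w^2$. These comparison operators have bases of Laguerre and Hermite eigenfunctions in $\mathcal S$ and $\tilde{\mathcal S}$, with eigenvalues tending to infinity. By the min-max principle, $H$ and $\tilde H_\mu$ have discrete spectrum.

From now on, $c$ and $C$ denote positive constants which may change from line to line.

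## 3. Link between the quantum HH4 cases

Consider the function

$$
\Phi(y_1,y_2;w,z)=e^{w\ell}\,\mathrm{Ai}(R),\qquad R=y_1+y_2+z+w^2+t. \tag{4}
$$

**Lemma 1.** $H\Phi=\tilde H_\mu\Phi$.

*Proof.* Write $\eta=2-\epsilon$, so that $\eta^2=\epsilon\eta=\eta$. From $\mathrm{Ai}''=R\,\mathrm{Ai}$ we get

$$
\begin{aligned}
e^{-w\ell}(\epsilon D_1+D_2)\Phi&=\big[(\epsilon y_1+y_2)R+w^2(\eta y_1+y_2)+(a_2-\eta a_1)w\big]\mathrm{Ai}+(2w\ell+\epsilon a_1+a_2)\mathrm{Ai}',\\
e^{-w\ell}(\epsilon D_z+\tfrac12\partial_w^2)\Phi&=\big[(\epsilon z+2w^2)R+\tfrac12\ell^2\big]\mathrm{Ai}+(2w\ell+\epsilon b+1)\mathrm{Ai}' .
\end{aligned}
$$

The terms in $\mathrm{Ai}'$ are equal. The difference of the two brackets is

$$
V-W-(\epsilon-1)zy_2+(a_2-\eta a_1)w .
$$

For $\epsilon=1$ this proves the claim, since $\mu=a_1-a_2$. For $\epsilon=2$ we have $\mu=b-a_2$ and $zy_2\Phi=z(\partial_w-2w\partial_z)\Phi=(\mathcal B+bw)\Phi$, and the claim follows again. ∎

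Define the integral operator $T$ and its adjoint by

$$
(T\psi)(w,z)=\int\Phi\,\psi\,dm,\qquad (T^*g)(y_1,y_2)=\int\Phi\,g\,d\tilde m .
$$

**Lemma 2.** $T$ and $T^*$ are injective Hilbert–Schmidt operators. Their ranges consist of entire functions, lying in $\tilde{\mathcal S}$ and $\mathcal S$ respectively. Moreover $T^*g=O(e^{-Y^{3/2}/4})$ on the quadrant.

*Proof.* Put $\tau=Y+z+w^2$. On the domain of integration,

$$
|w\ell|\le|w|Y\le\frac{2}{3\sqrt3}\,\tau^{3/2},
$$

while $\mathrm{Ai}(R)$ decays like $\exp(-\frac23R^{3/2})$. Since $\frac23-\frac2{3\sqrt3}>\frac14$, every derivative of $\Phi$ is $O(e^{-\tau^{3/2}/4})$. When the free variables range over a compact complex set, $\Phi$ still decays faster than exponentially in the integration variables. This proves everything except injectivity.

For $s>0$ we have $\int_{\mathbb R}e^{sx}\mathrm{Ai}(x)\,dx=e^{s^3/3}$, with absolute convergence. If $T\psi=0$ on the half plane, then by analyticity it vanishes for all real $w,z$. For $s>|w|$, Fubini's theorem gives

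$$
0=\int_{\mathbb R}e^{sz}\,T\psi\,dz=e^{s^3/3-s(w^2+t)}\int e^{w\ell-sY}\psi\,dm .
$$

The linear forms $\ell$ and $Y$ are independent. So the Laplace transform of $\psi\,dm$ vanishes on an open set, and $\psi=0$.

Likewise, if $T^*g=0$, it vanishes for all real $(Y,\ell)$. Integrating against $e^{sY}dY$ gives $\int e^{w\ell-s(z+w^2)}g\,d\tilde m=0$ for all real $\ell$ and all $s>0$. This is a Laplace transform in the variables $(w,z+w^2)$, so $g=0$. ∎

A prime will denote an object built with the dual indices of Table 1. For $E\in\mathbb C$, introduce the spaces of weak eigenfunctions

$$
\begin{aligned}
\mathcal E&=\Big\{\psi\in L^2(dm):\ \int\psi\,(H-E)f\,dm=0\ \text{ for all }f\in\mathcal S\Big\},\\
\tilde{\mathcal E}_\mu&=\Big\{g\in L^2(d\tilde m):\ \int g\,(\tilde H_\mu^{\,\mathrm t}-E)f\,d\tilde m=0\ \text{ for all }f\in\tilde{\mathcal S}\Big\}.
\end{aligned}
$$

For the non-symmetric case 5:9:4, we take $\tilde{\mathcal E}_\mu$ as the definition of the eigenspace.

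**Theorem 1.** Assume (1), and let $t$ be any real number.

(a) $H_{1:6:1}(\nu_1,\nu_2)$ is unitarily equivalent to $H_{1:6:8}(\nu_1+\nu_2,\ \nu_1-\nu_2)$, through $T(T^*T)^{-1/2}$.

(b) $H_{1:12:16}(\nu_1,\nu_2)$ is unitarily equivalent to $H_{1:12:16}(\nu_2/2,\ 2\nu_1)$, through $G(G^*G)^{-1/2}$ with $G=T'^*\Pi T$.

(c) $H_{5:9:4}(\nu_1+\nu_2/2,\ \nu_1-\nu_2/2)$ has the same eigenvalues and geometric multiplicities as the operators in (b). In particular its eigenvalues are real. Its eigenfunctions span a dense subspace.

(d) For both values of $\epsilon$, $\mathcal E$ is the eigenspace of $H$. Its elements belong to $\mathcal S$, are entire in $(y_1,y_2)$, and are $O(e^{-Y^{3/2}/4})$ on the quadrant.

*Proof.* Let $\psi\in\mathcal E$. For fixed $(w,z)$ we have $\Phi\in\mathcal S$, so Lemma 1 gives

$$
\tilde H_\mu T\psi=\int\psi\,H\Phi\,dm=E\,T\psi .
$$

Hence $T\psi\in\tilde{\mathcal E}_\mu\cap\tilde{\mathcal S}$.

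Next let $g\in\tilde{\mathcal E}_\mu$ and take $f=\Pi\Phi$ in its definition. By (3), $\int(\Pi g)(\tilde H_{-\mu}-E)\Phi\,d\tilde m=0$. The function $\Phi$ does not depend on the indices, and Lemma 1 for the dual indices reads $\tilde H_{-\mu}\Phi=H'\Phi$. Hence $T'^*\Pi g\in\mathcal E'\cap\mathcal S$.

Repeating both steps with primed and unprimed indices exchanged, we obtain a cycle

$$
\mathcal E\ \xrightarrow{\ T\ }\ \tilde{\mathcal E}_\mu\ \xrightarrow{\ T'^*\Pi\ }\ \mathcal E'\ \xrightarrow{\ T'\ }\ \tilde{\mathcal E}_{-\mu}\ \xrightarrow{\ T^*\Pi\ }\ \mathcal E .
$$

By Lemma 2 each map is injective, and the last one takes values in $\mathcal E\cap\mathcal S$. This space lies in an eigenspace of $H$, so it has finite dimension. Therefore the four spaces have the same finite dimension, and the four maps are bijective.

In particular, each space consists of Schwartz functions. For the self-adjoint operators it therefore coincides with the eigenspace. Together with Lemma 2, this proves (d).

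For $\epsilon=1$, $T$ maps every eigenspace of $H$ bijectively onto the eigenspace of $\tilde H_\mu$ with the same eigenvalue. Both Hilbert spaces are orthogonal sums of eigenspaces, so the unitary factor of the polar decomposition of $T$ has the same property. This is (a), and the same argument applied to $G$ gives (b).

Finally, (c) follows from the cycle and from the density of the range of $T$, which holds because $T^*$ is injective. ∎

**Classical limit.** Put $X=\epsilon\partial_1-(\epsilon-1)\partial_2$. The kernel satisfies

$$
\partial_2\Phi=(\partial_z+w)\Phi,\quad X\Phi=(\partial_z-w)\Phi,\quad \ell\,\Phi=(\partial_w-2w\partial_z)\Phi,\quad S\Phi=(\partial_z^2-z-w^2)\Phi .
$$

In particular $F\Phi=z\Phi$, where

$$
F=\partial_2X-S. \tag{5}
$$

With derivatives replaced by momenta, these relations define a polynomial canonical transformation with polynomial inverse. For $\epsilon=1$ it is, up to complex rescalings, the transformation of [3]. The function called $\Upsilon$ there corresponds to the symbol of $F$.

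**A check.** For $t=\omega^2\to+\infty$, Rayleigh–Schrödinger perturbation theory gives for the ground states

$$
\begin{aligned}
\text{1:6:1 and 1:6:8}:\quad&E=\omega(\nu+2)+\frac{2\nu^2-\mu^2+9\nu+10}{8\omega^2}+\cdots,\\
\text{1:12:16}:\quad&E=\omega(2\nu+3)+\frac{5\nu^2-\mu^2+18\nu+16}{8\omega^2}+\cdots .
\end{aligned}
$$

The first expression results from either operator. The second is even in $\mu$, as (b) requires.

**Polynomial potentials.** Replace $Q_j$ by $|x_j|$, $x_j\in\mathbb R^{d_j}$, and drop the inverse square terms. On rotation invariant functions, which include the ground state, this gives (2) with $a_j=d_j/2$. Theorem 1 thus relates polynomial potentials in different dimensions. For example, for every real $t$ the operator

$$
-\tfrac12\Delta+\tfrac t2\big(4|x_1|^2+|x_2|^2\big)+\tfrac18\big(16|x_1|^4+12|x_1|^2|x_2|^2+|x_2|^4\big)
$$

has the same ground state energy on $\mathbb R^2\times\mathbb R^4$ as on $\mathbb R^3\times\mathbb R^2$.

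## 4. Link of fourth order linear ODEs with quantum HH4

### 4.1 The second invariant

The operator (5) also yields the second invariant. With $\theta_j=y_j\partial_j$, one has

$$
\begin{aligned}
[\epsilon D_1+D_2,\ \partial_2X]&=-\epsilon(\partial_1+\partial_2)\partial_2X,\\
[\epsilon D_1+D_2,\ S]&=2\epsilon\theta_1+2\theta_2+\epsilon b+1,\\
[\partial_2X,\ V]&=\epsilon S(\partial_1+\partial_2)+2\epsilon\theta_1+2\theta_2+2\epsilon+1 .
\end{aligned}
$$

Hence $[H,F]=\epsilon(\partial_1+\partial_2)F+\epsilon b$. Equivalently,

$$
H^+F=FH+\epsilon b, \tag{6}
$$

where $H^+$ is $H$ with $(a_1,a_2)$ replaced by $(a_1+1,a_2+\epsilon)$.

The operator $H^+$ is symmetric for the measure $y_1y_2^\epsilon\,dm=\sigma\,dy_1dy_2$, where $\sigma=y_1^{a_1}y_2^{a_2+\epsilon-1}$. The transpose of $F:L^2(dm)\to L^2(y_1y_2^\epsilon dm)$ is

$$
F^\dagger=y_1y_2^\epsilon\,\sigma^{-1}F\sigma=y_1y_2^\epsilon F+Z,
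$$

with

$$
Z=\begin{cases}a_2\theta_1+a_1\theta_2+a_1a_2,&\epsilon=1,\\[2pt](a_2+1)(2y_2\theta_1-2y_1\theta_2-a_2y_1)+2a_1y_2(\theta_2+a_2+1),&\epsilon=2.\end{cases}
$$

Transposing (6) gives $F^\dagger H^+=HF^\dagger+\epsilon b\,y_1y_2^\epsilon$. Combined with (6), this gives $[H,F^\dagger F]=\epsilon bZ$.

Now put $h=-D_2+ty_2+\frac12y_2^2$ and

$$
J=\begin{cases}a_2y_1+a_1y_2,&\epsilon=1,\\[2pt] a_1y_2^2+(a_2+1)(y_1y_2+h),&\epsilon=2.\end{cases}
$$

Then $[H,J]=-2Z$. For $\epsilon=1$ this follows from $[H,y_j]=-(2\theta_j+a_j)$. For $\epsilon=2$ it follows from

$$
\begin{gathered}
[H,y_2^2]=-2y_2(2\theta_2+a_2+1),\qquad [H,h]=3y_1(2\theta_2+a_2),\\
[H,y_1y_2]=-2y_2(2\theta_1+a_1)-y_1(2\theta_2+a_2).
\end{gathered}
$$

Consequently the fourth order operator

$$
K=F^\dagger F+\tfrac12\epsilon b\,J \tag{7}
$$

commutes with $H$. It has polynomial coefficients and is symmetric on $\mathcal S$. By Theorem 1(d), $H$ and $K$ have an orthonormal basis of joint eigenfunctions in $\mathcal S$.

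### 4.2 Reduction to the boundary

Write $y=y_2$, $\partial=\partial_2$, and $\psi=\sum_{n\ge0}y_1^n\phi_n(y)$. The equation $H\psi=E\psi$ is the recurrence

$$
\epsilon(n+1)(n+a_1)\,\phi_{n+1}=(h-E)\phi_n+(\epsilon t+3y)\phi_{n-1}+\tfrac12\epsilon^2\phi_{n-2}, \tag{8}
$$

with $\phi_{-1}=\phi_{-2}=0$. An entire solution is therefore determined by its boundary value $\phi=\phi_0$.

Set $y_1=0$ in (7) and use $\epsilon a_1\phi_1=(h-E)\phi$. This gives $(K\psi)(0,y)=\mathcal L_E\phi$, where

$$
\mathcal L_E=\begin{cases}
(y\partial+a_2)\big[\partial(h-E)-a_1(y+t)\big]+\tfrac12a_1b\,y,&\text{1:6:1},\\[4pt]
2y(y\partial+a_2+1)\big[\partial(h-E)-a_1(\partial^2+y+t)\big]+b\big[a_1y^2+(a_2+1)h\big],&\text{1:12:16}.
\end{cases}\tag{9}
$$

Products here denote composition of operators.

The fourth order ODE $\mathcal L_E\phi=k\phi$ is singular only at $0$ and $\infty$. Near infinity it has the form

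$$
\phi''''+O(y^{-1})\,\phi'''-\big(\tfrac12y+O(1)\big)\phi''+O(1)\,\phi'+O(y^{-1})\,\phi=0,
$$

with rational coefficients. Two formal solutions have exponential factors $\exp\big(\pm\frac{\sqrt2}{3}y^{3/2}+O(y^{1/2})\big)$, and the other two have no exponential factor. In a narrow sector about any ray there is a basis of true solutions asymptotic to the formal ones [19, §19].

Up to a constant factor, there is thus exactly one nonzero solution which is $O(e^{-cy^{3/2}})$ for some $c>0$ as $y\to+\infty$. We call it the *recessive solution*.

**Theorem 2.** Assume (1), and let $H$ be $H_{1:6:1}$ or $H_{1:12:16}$. A pair $(E,k)\in\mathbb C^2$ is a joint eigenvalue of $(H,K)$ if and only if the recessive solution $\phi$ of $\mathcal L_E\phi=k\phi$ is holomorphic at $y=0$. In that case $E$ and $k$ are real and the joint eigenvalue is simple. The eigenfunction is the everywhere convergent series $\sum y_1^n\phi_n(y_2)$ defined by (8).

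*Proof.* By Theorem 1(d), a joint eigenfunction is entire and its boundary value is $O(e^{-y^{3/2}/4})$. This boundary value is nonzero by (8), and it solves the ODE. It is therefore the recessive solution, which proves necessity and simplicity.

Conversely, suppose that the recessive solution $\phi$ is holomorphic at $0$, hence entire. The difficulty is to show that information along one axis forces square integrability on the whole quadrant.

**Step 1. The series converges and decays in vertical strips.**

We have $|\phi|\le Ce^{C|y|^{3/2}}$ everywhere, and $|\phi|\le Ce^{-c|y|^{3/2}}$ in a sector about the positive axis. Hence, for $C_1$ large enough,

$$
|\phi(y)|\le Ce^{\varpi(y)},\qquad \varpi(y)=C_1|y|^{3/2}-(C_1+c)\max(\operatorname{Re}y,0)^{3/2}.
$$

Put $\Lambda_n=n+1+|y|^{3/2}$. We claim that, for some $M\ge1$,

$$
|\phi_n(y)|\le B_n(y):=M^{n+1}\Lambda_n^{4n/3}e^{\varpi(y)}/n!^2 .
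$$

Suppose this holds up to the index $n$. On the disc of radius $\Lambda_n^{-1/3}$ about $y$, both $|y|^{3/2}$ and $\varpi$ vary by a bounded amount. So $B_n$ varies there by a bounded factor, uniformly in $n$ and $y$. Since $|y|\le\Lambda_n^{2/3}$, Cauchy's estimates give

$$
|(h-E)\phi_n|\le C\Lambda_n^{4/3}B_n .
$$

Also $B_{n-1}\le\Lambda_n^{2/3}B_n$ and $B_{n-2}\le\Lambda_n^{4/3}B_n$. Then (8) gives $|\phi_{n+1}|\le C\Lambda_n^{4/3}B_n/(n+1)^2$, with $C$ independent of $M$. This is at most $B_{n+1}$ once $M\ge C$, which proves the claim.

Using $\Lambda_n^{4n/3}\le2^{4n/3}\big((n+1)^{4n/3}+|y|^{2n}\big)$ and summing, we find

$$
|\psi(y_1,y_2)|\le C_r\exp\big(C_r|y_2|+\varpi(y_2)\big)\qquad\text{for }|y_1|\le r .
$$

Thus $\psi$ is an entire solution of $H\psi=E\psi$. Together with all its derivatives, it decays faster than any exponential as $y_2\to+\infty$, locally uniformly in $y_1$.

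The function $(K-k)\psi$ is an entire solution of the same equation with zero boundary value. By (8), $K\psi=k\psi$.

**Step 2. The growth in $y_1$ is at most exponential, in a weighted sense.**

Put $\chi=F\psi$. By (7), the equation $K\psi=k\psi$ becomes the hyperbolic system

$$
F\psi=\chi,\qquad \sigma^{-1}F(\sigma\chi)=\frac{(k-\frac12\epsilon bJ)\psi}{y_1y_2^\epsilon}. \tag{10}
$$

We work in the strip $r_0<y_1<r$, $y_2>0$, with $r_0=1+|t|$. There $S\ge1$ and $Y\le CS$. For a large parameter $\lambda$, define

$$
\rho=y_2^\lambda e^{\lambda(y_2-y_1)},\qquad \kappa=1+\frac1{y_2},\qquad \|u\|^2=\iint\rho\,|u|^2\,dy_1dy_2 .
$$

Then $\partial_1\rho=-\lambda\rho$ and $\partial_2\rho=\lambda\kappa\rho$. In this step, $c$ and $C$ are independent of $\lambda$ and $r$, and $C_\lambda$ is independent of $r$.

Let $p$ be a fixed product of powers of $y_1,y_2,S,\kappa$. Then $|\partial_1p|\le Cp$ and $|\partial_2p|\le C\kappa p$. For large $\lambda$ it follows that

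$$
-X(p^2\rho)\ge c\lambda\kappa^{\epsilon-1}p^2\rho,\qquad \partial_2(Sp^2\rho)\ge c\lambda\kappa Sp^2\rho .
$$

For $u$ equal to $\psi$, $\partial_2\psi$ or $\sigma\chi$, integrate the identity

$$
2\operatorname{Re}\big(\partial_2\bar u\,Fu\big)=X|\partial_2u|^2-S\,\partial_2|u|^2
$$

against $p^2\rho$. The boundary terms at $y_2=0$ vanish for large $\lambda$, and those at $y_2=\infty$ vanish by Step 1. The term at $y_1=r$ is nonnegative, and the term at $y_1=r_0$ does not depend on $r$. Apply the Cauchy–Schwarz inequality and then replace $p$ by $p\kappa^{(\epsilon-1)/2}$. The result is

$$
\lambda\|p\,\kappa^{\epsilon-1}\partial_2u\|+\lambda\|p\,\kappa^{\epsilon/2}S^{1/2}u\|\le C\|p\,Fu\|+C_\lambda. \tag{11}
$$

Introduce the quantity

$$
\mathcal N=\|\kappa^\epsilon S\psi\|+(\epsilon-1)\big(\|\kappa^2\partial_2\psi\|+\|\kappa\,\partial_2^2\psi\|\big),
$$

which is finite for each $r$. By the definition of $J$, the right-hand side of the second equation in (10) has norm at most $C\mathcal N$. We now use (11) three times.

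First, $u=\sigma\chi$ and $p=1/\sigma$ give

$$
\lambda\|\kappa^{\epsilon-1}\sigma^{-1}\partial_2(\sigma\chi)\|+\lambda\|\kappa^{\epsilon/2}S^{1/2}\chi\|\le C\mathcal N+C_\lambda .
$$

Second, $u=\psi$ and $p=\kappa^{\epsilon/2}S^{1/2}$ give

$$
\lambda\|\kappa^{3\epsilon/2-1}S^{1/2}\partial_2\psi\|+\lambda\|\kappa^\epsilon S\psi\|\le C\|\kappa^{\epsilon/2}S^{1/2}\chi\|+C_\lambda .
$$

Third, for $\epsilon=2$ only, take $u=\partial_2\psi$ and $p=1$. Since $F\partial_2\psi=\partial_2\chi+\psi$, this gives

$$
\lambda\|\kappa\,\partial_2^2\psi\|\le C\big(\|\sigma^{-1}\partial_2(\sigma\chi)\|+\|\kappa\chi\|+\|\psi\|\big)+C_\lambda .
$$

Together these inequalities yield $\lambda\mathcal N\le C\mathcal N+C_\lambda$. Fix $\lambda>2C$. Then $\mathcal N$ is bounded independently of $r$, so

$$
\iint_{y_1>r_0,\ y_2>0}y_2^\lambda e^{\lambda(y_2-y_1)}|\psi|^2\,dy_1dy_2<\infty. \tag{12}
$$

**Step 3. Exponential growth implies square integrability.**

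This is an argument of Agmon type [1], adapted to a weight which vanishes at $y_2=0$. Constants may now depend on $\lambda$. Put $dm_j=y_j^{a_j-1}dy_j$ and

$$
I_n(y_1)=\int y_2^n|\psi|^2\,dm_2,\qquad \mathcal D(y_1)=\int y_2|\partial_2\psi|^2\,dm_2 .
$$

Fix an integer $N\ge\lambda+1$. By (12) and Step 1, $\int_0^rI_N\,dm_1\le Ce^{2\lambda r}$.

Integration by parts gives $a_2I_0\le2\sqrt{\mathcal DI_1}$, and Hölder's inequality gives $I_1\le I_0^{1-1/N}I_N^{1/N}$. Hence $I_0^{N+1}\le C\mathcal D^NI_N$, and so

$$
I_0\le\delta\,\mathcal D+C\delta^{-N}I_N\qquad\text{for every }\delta>0. \tag{13}
$$

Let $\zeta(y_1)$ be a real Lipschitz function with bounded support. Multiply $(H-E)\psi=0$ by $\zeta^2\bar\psi$ and integrate. Since $V-\operatorname{Re}E\ge\frac14y_1^2-C_0$ for some constant $C_0$, we get

$$
\int\zeta^2\Big[\mathcal D+\big(\tfrac14y_1^2-C_0\big)I_0\Big]dm_1\le\epsilon\int y_1\,\zeta'^2I_0\,dm_1. \tag{14}
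$$

Take first $\zeta=\max(r-y_1,0)^{N+1}$. On the right of (14), use (13) with $\delta=(r-y_1)^2/\big(\epsilon(N+1)^2r\big)$. The resulting term in $\mathcal D$ is absorbed by the left side, and the remainder is at most $Cr^{N+1}\int_0^rI_N\,dm_1$. The coefficient $\frac14y_1^2-C_0$ is at least $1$ outside a fixed bounded interval. Therefore, for large $r$,

$$
\int_0^{r-1}I_0\,dm_1\le Ce^{3\lambda r}.
$$

Thanks to this bound, (14) extends by truncation to $\zeta=\min\big(1,e^{2\lambda(r-y_1)}\big)$. For this choice $\epsilon\zeta'^2\le8\lambda^2\zeta^2$, so

$$
\int\zeta^2\big(\tfrac14y_1^2-8\lambda^2y_1-C_0\big)I_0\,dm_1\le0 .
$$

Again the coefficient is at least $1$ outside a fixed bounded interval. Hence $\int\zeta^2I_0\,dm_1$ is bounded independently of $r$. Letting $r\to\infty$ gives $\psi\in L^2(dm)$.

Finally, Step 1 and integration by parts give $\int\psi\,(H-E)f\,dm=0$ for every $f\in\mathcal S$ which vanishes for large $y_1$. A smooth cutoff extends this to all $f\in\mathcal S$, so $\psi\in\mathcal E$. By Theorem 1(d), $\psi$ is an eigenfunction of $H$ lying in $\mathcal S$. Since $H$ and $K$ are symmetric on $\mathcal S$, $E$ and $k$ are real. ∎

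By Theorem 1, the two operators (9) also give the eigenvalues of the partners 1:6:8 and 5:9:4 in Table 1.

## 5. Conclusion

The classical integration of the quartic Hénon–Heiles cases in [18, 5] rests on links between Hamiltonians and on links to fourth order ODEs. Both now have exact quantum counterparts. The Airy kernel (4) identifies the spectra of 1:6:1 and 1:6:8. It also shows that 1:12:16 is self-dual and that the non-symmetric 5:9:4 operator has real eigenvalues. The eigenvalues and eigenfunctions are determined by the linear operators (9).

For 1:6:1 and 1:12:16, the results hold for all real $t$ and all $\alpha,\beta\ge-\frac14$. For 1:6:8 they cover $\nu>-1$ and $|\mu|<\nu+2$, the range in which the 1:6:1 partner satisfies (1). Larger values of $|\mu|$, and negative quartic potentials, are not treated here.
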